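# The Hierarchical Stability Histogram

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the release of counts that are organized in a tree under $(\varepsilon,\delta)$-differential privacy. A record contributes to a whole path of counters, and the error of known mechanisms grows with the height $h$. For finding all nodes whose count exceeds a threshold, recent works lowered the error from $\log h$ to $\log\log h$.

We determine the optimal worst-case error up to a constant factor. It is the sample complexity of the interior point problem on $h+1$ points, and so it grows as $\log^* h$. The bound holds with probability one and does not depend on the number of records, the degree or the threshold. We obtain the same optimal error for hierarchical heavy hitters on up to $1/\delta$ records. For counting with relative error $\alpha$, we lower the additive error from $\alpha^{-3}\log h$ to $\log^* h+\log(1/\alpha)$. Our mechanisms adapt two ways in which Lebeda and Retschmeier exploit monotonicity: subtracting a common value from all counters, and sharing one noise sample among thresholded counters.

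## 1 Introduction

Many histograms come with a hierarchy. A browser vendor, for example, may want to publish every URL prefix that many users have visited. The prefixes form a very large tree, and almost all of its nodes have count zero.

A flat sparse histogram is usually released with the *stability histogram* [KKMN09], which perturbs the non-zero counters and keeps those above a threshold. Its error does not depend on the size of the domain. In a tree of height $h$, however, one record changes up to $h$ counters.

A line of work has reduced the resulting cost. Ghazi et al. [GKKMW23] estimate all counts with a relative error and an additive error of order $\log h$. Biswas et al. [BCKSZ24] find hierarchical heavy hitters with error of order $\log h$. For classifying nodes as heavy or light, Lumberjack [LECB26] achieves $\sqrt{\log h\log\log h}$, and BetweenCut [BCXY26] recently achieved $\log\log h$.

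Our starting point is that the counters changed by one record all move in the same direction. Lebeda and Retschmeier [LR25], building on [Leb25], use this monotonicity for flat histograms in two ways. They let all non-zero counters share a noise sample before thresholding. They also subtract a common value from all counters, which makes a histogram sparse and keeps it monotonic. They do not consider trees, which leads us to ask:

> **Question:** Can monotonicity remove the cost of the height, and if not, what is the smallest possible cost?

### 1.1 Our Contribution

We show that an arbitrary tree is no harder than a single path. Let $m$ be the number of samples needed to privately find a point between the minimum and the maximum of a dataset in $\{0,\dots,h\}$ (Definition 2.6). By [CLNSS23],

$$m=O\!\left(\varepsilon^{-1}\log^*h\cdot\log^2(\log^*h/\delta)\right).$$

**Theorem 1.1 (Informal).** For every tree of height $h$ there are $(\varepsilon,\delta)$-DP mechanisms with the following guarantees on $n$ records. Each holds for all nodes at once, with probability one.

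1. Heavy nodes are classified with margin $O(m)$.
2. Hierarchical heavy hitters are found with margin $O(m+\varepsilon^{-1}\log n)$, and with margin $O(m)$ if $n\le1/\delta$.
3. Every count $c(v)$ is estimated with error $O(m+\varepsilon^{-1}\log(1/\delta)\log^3(2+c(v)))$.

For the first two problems, margin $\Omega(m)$ is necessary.

The table hides factors polynomial in $1/\varepsilon$ and $\log(1/\delta)$. It assumes $\varepsilon\le 1/20$ and $\delta\le c_0/(\log^*h)^3$ for a small constant $c_0$.

| Problem | Earlier bound | This paper | Lower bound |
|---|---|---|---|
| Heavy nodes | $\log\log h$ [BCXY26] | $\log^*h$ | $\log^*h$ |
| Hierarchical heavy hitters, $n\le1/\delta$ | $\log h$ [BCKSZ24] | $\log^*h$ | $\log^*h$ |
| Counts with relative error $\alpha$ | $\alpha^{-3}\log h$ [GKKMW23] | $\log^*h+\log\frac1\alpha$ | $\log^*h+\log\min(h,\frac1\alpha)$ |

If $h\le\mathrm{poly}(1/\delta)$, then $m=O(\varepsilon^{-1}\log(1/\delta))$, which is the usual error of a flat stability histogram. Moreover, $m\le\lceil1/\delta\rceil$. So for fixed $\varepsilon$ and $\delta$, the margin for heavy nodes is bounded independently of $h$.

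**Finding all branchings at once.** We give each node a score that says whether it has two heavy children. After subtracting and clipping, a record changes at most one score in the entire tree. A single stability histogram therefore reveals every significant branching. What remains is a collection of disjoint paths.

**Correlated noise.** For heavy hitters, a record takes part in a long sequence of threshold tests. We pass a shared noise sample up the tree along chains of nodes that are close to the threshold. The chains depend on the data and are never published. Each record affects one chain and costs a shift of at most two samples.

**Organization.** Section 2 defines the problems and reviews earlier work. Section 3 treats heavy nodes and compresses the tree to a private skeleton. Sections 4 and 5 use the skeleton for heavy hitters and for counts. Section 6 proves the lower bounds, and Section 7 lists what remains open.

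## 2 Preliminaries and Background

Fix a public rooted tree with a countable node set $V$ and any degree. The root has depth $1$, and all depths are at most $h$, where $h\ge2$. We write $T_v$ for the subtree of $v$. A *root path* is a path from the root to some node. Unless stated otherwise, $0<\varepsilon<1$ and $0<\delta\le1/4$. We write $z_+=\max(0,z)$ and $\mathrm{clip}_k(z)=\min(k,z_+)$.

**Definition 2.1 (Hierarchical histogram).** A dataset is a multiset of $n$ nodes, called records. Its *hierarchical histogram* is the function $c$ where $c(v)$ is the number of records in $T_v$. Two histograms $c\le c'$ are *neighbors* if $c'-c$ is the indicator of a root path, that is, if one record was added.

The hierarchical histograms are exactly the finitely supported $c:V\to\mathbb N$ such that $c(v)\ge\sum_{u\text{ child of }v}c(u)$ for all $v$.

Two distributions are *$(\varepsilon,\delta)$-close* if $P(E)\le e^\varepsilon P'(E)+\delta$ and $P'(E)\le e^\varepsilon P(E)+\delta$ for all events $E$. A mechanism is *$(\varepsilon,\delta)$-DP* if its outputs on neighbors are $(\varepsilon,\delta)$-close [DR14].

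**Definition 2.2 (Heavy nodes).** Let $\tau\ge0$ and $\Delta\ge1$ be integers. An ancestor-closed set $S$ classifies the heavy nodes with *margin* $\Delta$ if $c(v)>\tau$ for all $v\in S$ and $c(v)<\tau+\Delta$ for all $v\notin S$.

**Definition 2.3 (Hierarchical heavy hitters, after [CKMS03]).** For $H\subseteq V$, the *residual count* $c_H(v)$ is the number of records in $T_v$ that lie in no $T_u$ with $u\in H$ a proper descendant of $v$. The set $H$ has margin $\Delta$ if $c_H(v)>\tau$ for all $v\in H$ and $c_H(v)<\tau+\Delta$ for all $v\notin H$.

We use composition in a form that only considers histories possible under both inputs.

**Lemma 2.4 (Composition).** Consider two runs of a mechanism.

(a) Suppose the outputs of a first, discrete step are $(\varepsilon_1,\delta_1)$-close. Suppose that, given any first output possible in both runs, the outputs of the second step are $(\varepsilon_2,\delta_2)$-close. Then the joint outputs are $(\varepsilon_1+\varepsilon_2,\delta_1+\delta_2)$-close.

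(b) Suppose the runs have boundedly many discrete rounds. After every history possible in both runs, let the laws of the next outcome be $(\varepsilon,\delta)$-close. If these laws differ after at most $k$ prefixes of any such history, itself included, then the transcripts are $(k\varepsilon,k\delta)$-close.

*Proof.* Let $P,P'$ be the laws of the first step and put $Q=\min(P,e^{\varepsilon_1}P')$. Then $Q$ has mass at least $1-\delta_1$ and vanishes outside the common support. If $K(a)$ and $K'(a)$ are the conditional probabilities of an event, then

$$\sum_aP(a)K(a)\le\delta_1+\sum_aQ(a)\big(e^{\varepsilon_2}K'(a)+\delta_2\big)\le\delta_1+\delta_2+e^{\varepsilon_1+\varepsilon_2}\sum_aP'(a)K'(a).$$

The other direction is symmetric. Part (b) follows by induction on the number of rounds, applying (a) to the first round with parameters $(0,0)$ or $(\varepsilon,\delta)$. ∎

### 2.1 Bounded Noise

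Let $r=r(\varepsilon,\delta)=\lceil1+\varepsilon^{-1}\ln(1+\varepsilon/\delta)\rceil$. The truncated Laplace distribution $\mathrm{TLap}(\varepsilon,\delta)$ has density proportional to $e^{-\varepsilon|z|}$ on $[-r,r]$ (see [GDGK20]).

**Lemma 2.5.** If $Z\sim\mathrm{TLap}(\varepsilon,\delta)$, then $\Pr[|Z|>r-1]\le\delta$. For $0\le s\le1$, the variables $Z$ and $Z+s$ are $(s\varepsilon,s\delta)$-close.

*Proof.* Put $q=e^{-\varepsilon(r-1)}\le\delta/(\delta+\varepsilon)$. For $|z|\ge r-1$ the density is at most $\varepsilon q/(2(1-q))\le\delta/2$. This gives the first claim. It also shows that each of $Z$ and $Z+s$ has mass at most $s\delta/2$ outside their common support. On that support the densities are within a factor $e^{s\varepsilon}$. ∎

### 2.2 The Interior Point Problem

**Definition 2.6 (after [BNSV15]).** $\mathrm{IP}(h,\varepsilon,\delta)$ is the least $m$ for which an algorithm with the following properties exists. It takes a multiset of $m$ points of $\{0,\dots,h\}$, and it is $(\varepsilon,\delta)$-DP under replacement of one point. It always returns an integer between the minimum and the maximum of its input, inclusive.

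From now on, $m=\mathrm{IP}(h,\varepsilon,\delta)$.

**Lemma 2.7.**

(a) $m\ge\varepsilon^{-1}\ln(1+\varepsilon/\delta)$, and hence $r\le m+1$.

(b) For $\varepsilon\le2$, $\delta\le1$ and an integer $k\ge1$, we have $\mathrm{IP}(h,\varepsilon/k,\delta/k)\le4k\cdot\mathrm{IP}(h,\varepsilon,\delta)$.

(c) $m=O\big(\varepsilon^{-1}\min\{\log^*h\cdot\log^2(\log^*h/\delta),\ \log(h/\delta)\}\big)$, and $m\le\lceil1/\delta\rceil$.

*Proof.* (a) The output is always $0$ on the all-zero input and always $1$ on the all-one input. Group privacy gives $1\le\delta(e^{m\varepsilon}-1)/(e^\varepsilon-1)$, so $e^{m\varepsilon}\ge1+\varepsilon/\delta$.

(b) Running an $(\varepsilon,\delta)$-DP algorithm on a $q$-fraction of the input, sampled without replacement, is $(\ln(1+q(e^\varepsilon-1)),q\delta)$-DP [BBG18]. Take $q=1/(4k)$. An interior point of the sample is an interior point of the input.

(c) Cohen et al. [CLNSS23] give an $(\varepsilon,\delta)$-DP algorithm that finds an interior point with probability $1-\beta$ from $O(\varepsilon^{-1}\log^*h\cdot\log^2(\log^*h/(\beta\delta)))$ points. The exponential mechanism with score $\min(\#\{z\le y\},\#\{z\ge y\})$ does so from $O(\varepsilon^{-1}\log(h/\beta))$ points [DR14]. Replacing every wrong output by the minimum of the input adds at most $(1+e^\varepsilon)\beta$ to $\delta$. It therefore suffices to run either algorithm with both $\beta$ and $\delta$ set to $\delta/5$. Finally, returning a uniformly random one of $k$ points is $(0,1/k)$-DP. ∎

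Our mechanisms are $(k\varepsilon,k\delta)$-DP with $k\le6$. By part (b), rescaling them to $(\varepsilon,\delta)$-DP changes the bounds by a constant factor.

### 2.3 Earlier Mechanisms for Trees

Lumberjack [LECB26] runs a binary search over the levels, so each record takes part in $O(\log h)$ tests. BetweenCut [BCXY26] combines this search with target charging [CL23]. The mechanisms of [GKKMW23] and [BCKSZ24] go through the levels one at a time. For [BCKSZ24] we quote the corrected bound, as reported in [BCXY26].

Ghazi et al. also observe that releasing thresholds over the ordered leaves gives error $(\log^*\#\text{leaves})^{O(1)}\log^{2.5}n$. They point out that this route cannot avoid a dependence on $n$.

The closest techniques come from private learning. The algorithms of [KLMNS20, CLNSS23] follow a hidden heavy path in a binary tree, stop if they detect a balanced node, and otherwise recurse on depths. Yan [Yan25] privately selects a depth in a tree to learn classes of VC dimension one. We borrow the idea of naming a node on a hidden path by its depth. Those algorithms output one point or one path, whereas we must find arbitrarily many branches.

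## 3 Algorithmic Framework

We begin with the analogue for trees of the subtraction step in [LR25, Section 4].

**Lemma 3.1 (Subtraction).** Let $c\le c'$ be neighbors and let $\tau\ge0$ be an integer. Then $(c-\tau)_+$ and $(c'-\tau)_+$ are hierarchical histograms that are equal or neighbors.

*Proof.* For non-negative $z_i$ we have $\sum_i(z_i-\tau)_+\le(\sum_iz_i-\tau)_+$, so both are hierarchical histograms. They differ, by one, at exactly those nodes of the root path where $c\ge\tau$. These nodes form an initial part of the path. ∎

Next we express the interior point problem in terms of counts. A *profile* is a non-increasing function $f:\{1,\dots,h\}\to\{0,\dots,m\}$, extended by $f(0)=m$ and $f(h+1)=0$. Let $\mathrm{Cut}(f)$ run the algorithm of Definition 2.6 on the multiset with $f(i)-f(i+1)$ copies of each $i\in\{0,\dots,h\}$.

**Lemma 3.2.** The output $y=\mathrm{Cut}(f)$ satisfies $f(y)>0$ and $f(y+1)<m$. If $f,f'$ are profiles and $f'-f$ is the indicator of an interval, then $\mathrm{Cut}(f)$ and $\mathrm{Cut}(f')$ are $(\varepsilon,\delta)$-close.

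*Proof.* The multiset has $m$ points, of which $f(i)$ are at least $i$. This gives the first claim. Adding the indicator of $[a,b]$ moves one point from $a-1$ to $b$. ∎

### 3.1 Heavy Nodes

**Algorithm 1: Hierarchical Stability Histogram**

*Require:* histogram $c$ and threshold $\tau$. Let $w=2r+1$.

1. Set $\bar c=(c-\tau)_+$.
2. Let $b(v)$ be the second largest value of $\bar c$ among the children of $v$, counted with multiplicity, or $0$ if $v$ has fewer than two children. Set $s(v)=\mathrm{clip}_w(b(v)-w)$.
3. Let $B=\{v:s(v)+Z_v>r\}$ for independent $Z_v\sim\mathrm{TLap}(\varepsilon,\delta)$. Let $A$ consist of $B$ and all its ancestors, and set $S=A$.
4. The set $V\setminus A$ splits into maximal subtrees $T_u$. For each of them, with $u$ on level $1$:
   - Let $f_u(i)$ be the maximum of $\mathrm{clip}_m(\bar c(v)-2w)$ over level $i$ of $T_u$, or $0$ if that level is empty.
   - Let $y=\mathrm{Cut}(f_u)$. If $y\ge1$, add to $S$ the node on level $y$ with $\bar c>2w$, and its ancestors.
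5. **Release** $S$.

A node with score zero never enters $B$, and a zero profile always gives $y=0$. So the algorithm only needs to visit nodes with non-zero count. The proof of Theorem 3.4 shows that the node in step 4 is unique.

**Lemma 3.3 (One score changes).** For neighboring inputs, the scores $s$ differ at no more than one node, and there by one.

*Proof.* By Lemma 3.1 we may assume that $\bar c'-\bar c$ is the indicator of a root path $\Pi$. Then $b'-b\in\{0,1\}$ everywhere.

Suppose that $s'(v)\ne s(v)$. Then $b(v)=g$ and $b'(v)=g+1$ for some $w\le g<2w$. Two children of $v$ have $\bar c'\ge g+1$, but at most one has $\bar c\ge g+1$. Hence $v$ has a child on $\Pi$ with $\bar c=g$, and another child with $\bar c\ge g+1$. Thus

$$\bar c(\text{the child of }v\text{ on }\Pi)<2w<2g+1\le\bar c(v).$$

Since $\bar c$ is non-increasing down $\Pi$, this happens for at most one $v$. ∎

**Theorem 3.4 (Heavy nodes).** Algorithm 1 is $(2\varepsilon,2\delta)$-DP. Its output always has margin $m+4r+2\le11m$.

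*Proof.* *Accuracy.* If $b(v)\ge2w$, then $s(v)=2r+1$ and so $v\in B$. Hence no node of a subtree $T_u$ has two children with $\bar c\ge2w$. The nodes of $T_u$ with $\bar c\ge2w$ therefore form a possibly empty path starting at $u$. Together with $f_u(y)>0$, this makes step 4 well defined.

Every node of $S$ has $\bar c>0$, that is, $c>\tau$. Conversely, let $v\notin A$ have $\bar c(v)\ge2w+m$, and let it lie on level $i$ of $T_u$. Then $v$ is on the path just described and $f_u(i)=m$. Since $f_u(y+1)<m$, we get $i\le y$, and so $v\in S$. The bound $11m$ follows from $r\le m+1$.

*Privacy.* Again let $\bar c'-\bar c$ be the indicator of a root path $\Pi$. By Lemmas 3.3 and 2.5, the two laws of $B$ are $(\varepsilon,\delta)$-close.

Fix a set $B$ that is possible in both runs. The path $\Pi$ meets at most one subtree $T_u$, and step 4 has the same law in both runs on all the others. In $T_u$, the nodes with $\bar c'\ge2w$ form a path $\pi_1,\pi_2,\dots$. This path contains all nodes of $T_u$ with $\bar c\ge2w$. So both profiles are read off this path, and both runs turn an output $y\ge1$ into the same node $\pi_y$.

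The difference $f'_u-f_u$ is the indicator of

$$\{i:\pi_i\in\Pi\}\cap\{i:2w\le\bar c(\pi_i)<2w+m\}.$$

Both sets are intervals, so Lemma 3.2 applies. Lemma 2.4(a) completes the proof. ∎

### 3.2 A Private Skeleton

For the other two problems we compress the tree to a small set of *markers*.

A finite ancestor-closed set $S$ splits into *segments*. A segment is a maximal downward path $v_1,\dots,v_k$ in $S$ on which each of $v_1,\dots,v_{k-1}$ has exactly one child in $S$. We cut each segment into pieces with few records, in the spirit of the partition algorithm of [DNRR15]. As in [SS21], the records that are set aside are determined by a published cut.

**Algorithm 2: Skeleton**

1. Let $S$ be the output of Algorithm 1 with $\tau=m$.
2. For each segment $v_1,\dots,v_k$ of $S$, set $p=k$, and repeat while $p\ge1$:
   - Mark $v_p$.
   - Set $f(i)=\mathrm{clip}_m(c(v_i)-c(v_p)-m)$ for $i\le p$, and $f(i)=0$ for $i>p$.
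   - Replace $p$ by $\mathrm{Cut}(f)$.
3. **Release** the set $M$ of markers.

**Theorem 3.5 (Skeleton).** Algorithm 2 is $(4\varepsilon,4\delta)$-DP. Every node $v$ satisfies the following.

(a) If $T_v$ contains no marker, then $c(v)<12m$. Otherwise there is a marker $\mu(v)\in T_v$ whose subtree contains all markers of $T_v$, and $c(v)-c(\mu(v))<2m$.

(b) $T_v$ contains at most $2c(v)/m$ markers.

*Proof.* By Lemma 3.2, a round that starts at $p$ returns some $y<p$ with

$$c(v_{y+1})-c(v_p)<2m,\qquad\text{and}\qquad c(v_y)-c(v_p)>m\ \text{ if }y\ge1.\tag{1}$$

(a) If $v\notin S$, then $T_v$ has no marker, and $c(v)<12m$ by Theorem 3.4. If $v\in S$, let $\mu(v)$ be the first marker at or below $v$ on its segment, and apply (1).

(b) Say that a marker *owns* the records for which it is the deepest marked ancestor, where a node counts as its own ancestor. A leaf of $S$ owns more than $m$ records. By (1), so does every marker with exactly one child in $S$. The remaining markers in $T_v$ are branching nodes of $S$, and there are no more of them than leaves of $S$ in $T_v$.

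*Privacy.* Fix $S$ and neighbors $c\le c'$. If $S$ is empty, there is nothing more to show. Otherwise the root path of the new record has a last node $v_j$ in $S$. Every segment other than that of $v_j$ lies entirely on this path or entirely off it, so its differences $c(v_i)-c(v_p)$ do not change.

On the segment of $v_j$, the profiles are equal when $p\le j$. When $p>j$, the difference $f'-f$ is the indicator of the interval

$$\{i\le j: m\le c(v_i)-c(v_p)<2m\}.$$

This interval is non-empty only if $0\le c(v_j)-c(v_p)<2m$. By (1), the value $c(v_p)$ grows by more than $m$ from one round to the next. So the profiles differ in at most two rounds. By Lemmas 3.2 and 2.4(b), step 2 costs $(2\varepsilon,2\delta)$. Step 1 costs the same by Theorem 3.4. ∎

Write $a(u)$ for the number of records owned by the marker $u$. For fixed $M$, adding a record raises at most one entry of $a$, by one. Part (a) gives

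$$0\le c(v)-\sum_{u\in M\cap T_v}a(u)<12m\qquad\text{for all }v.\tag{2}$$

## 4 Hierarchical Heavy Hitters using Correlated Noise

We view $M$ as a forest, in which the parent of a marker is its nearest marked proper ancestor. We select heavy hitters from this forest bottom-up.

A new record raises the residual counts along a path that ends at the first selected node. As in the mechanism of [LR25], each test adds a shared sample and an independent sample to a count and compares the sum with a threshold. The sparse vector technique [DNRRV09] has the same shape, and we use its shifting argument.

The difficulty is deciding which tests share a sample. Shifting one global sample would disturb every selected node. With independent noise alone, the analysis by target charging [CL23] loses a factor $\log(1/\delta)$. We share a sample only among nodes near the threshold. Such nodes form disjoint chains, because two of them together already push their parent far above the threshold.

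**Algorithm 3: Heavy Hitters using Correlated Noise**

*Require:* histogram $c$ and threshold $\tau$.

1. Compute $M$ with Algorithm 2, and let $N=|M|$ and $H=\emptyset$. If $N=0$, release $H$.
2. Set $R=r(\varepsilon,\delta/N)$, $\theta=\tau+7R$ and $W=(\theta-2R,\theta+2R]$.
3. Sample independent $Y_v,Z_v\sim\mathrm{TLap}(\varepsilon,\delta/N)$ for all $v\in M$.
4. For each $v\in M$, children before parents:
   - If $c_H(v)\in W$ and $v$ has a child $u\notin H$ in the forest with $c_H(u)\in W$, set $Z^{\mathrm{corr}}_v=Z^{\mathrm{corr}}_u$. Otherwise set $Z^{\mathrm{corr}}_v=Y_v$.
   - If $c_H(v)+Z^{\mathrm{corr}}_v+Z_v>\theta$, add $v$ to $H$.
5. **Release** $H$.

The value $c_H(v)$ is final when $v$ is processed. For a marker $v$ it satisfies

$$c_H(v)=a(v)+\sum_{u\notin H\text{ child of }v\text{ in }M}c_H(u).\tag{3}$$

Since $2(\theta-2R)>\theta+2R$, the child in step 4 is unique.

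**Lemma 4.1.** For fixed $M$, steps 2–5 are $(2\varepsilon,2\delta)$-DP.

*Proof.* Fix neighbors $c\le c'$. We may assume that the new record is owned by some marker, since otherwise the runs are identical.

For a candidate output $H\subseteq M$, let $\Pi$ be the path in the forest from that marker up to the first node of $H$, inclusive, or up to a root if there is none. On markers, $c'_H-c_H$ is the indicator of $\Pi$.

*Chains.* Let

$$\Lambda=\{v\in M:\theta-2R\le c_H(v)\le\theta+2R\}.$$

The outcome of a test depends on the noise only if its count lies in $W$. All counts are integers. So outside $\Lambda$, a test has the same outcome for $c$ and $c'$, whatever the noise.

Link $u$ to its parent if both lie in $\Lambda$ and $u\notin H$. By (3) and $2(\theta-2R)>\theta+2R$, a node is linked to at most one child. Hence $\Lambda$ splits into paths, which we call *chains*. They have three properties.

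- Only the top of a chain can belong to $H$.
- By (3), both $c_H$ and $c'_H$ are non-decreasing up a chain.
- $\Pi$ meets at most one chain. Indeed, $c_H$ is non-decreasing up $\Pi$, so the nodes of $\Pi\cap\Lambda$ are consecutive and linked.

*A common sharing rule.* Modify both runs so that all nodes of a chain use the sample $Y$ of its bottom node, and every other node uses its own. This is a valid bottom-up process, because the link into $v$ depends only on $c$ and on the decisions below $v$.

The modification does not change the law of either output. Under either rule, a run outputs $H$ exactly when every test, evaluated with the counts and sharing determined by $H$, agrees with $H$. Only the tests with count in $W$ depend on the noise. Their nodes lie in $\Lambda$, and within each chain they are consecutive. So two of them share a sample under the original rule if and only if they do under the modified rule. The probability of $H$ is therefore the same.

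*Shifting.* Let $E_H,E'_H\subseteq[-R,R]^{2N}$ be the sets of noise vectors on which the modified runs output $H$. Let $G=[-R+1,R-1]^{2N}$. By Lemma 2.5, $\Pr[G]\ge1-2\delta$.

If $\Pi$ meets no chain, then $E_H=E'_H$. Otherwise let $\Pi$ meet the chain with bottom $u$ and top $t$. The tests outside this chain agree in the two runs, and they do not use $Y_u$ or $Z_t$.

Given a vector in $E_H\cap G$, decrease $Y_u$ by one, and increase $Z_t$ by one if $t\in H$. Now pass from $c$ to $c'$. Since $c'_H\le c_H+1$, the noisy count of an unselected node of the chain does not increase. Since $c'_H\ge c_H$, the noisy count of a selected top does not decrease. So the new vector lies in $E'_H$.

Conversely, given a vector in $E'_H\cap G$, increase $Z_t$ by one if $t\in H$. The same two inequalities show that the result lies in $E_H$.

For fixed $H$ these maps are translations, and they change the density by a factor of at most $e^{2\varepsilon}$. Thus

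$$\Pr[E_H\cap G]\le e^{2\varepsilon}\Pr[E'_H]\qquad\text{and}\qquad\Pr[E'_H\cap G]\le e^{2\varepsilon}\Pr[E_H].$$

Summing over any family of outputs $H$ and adding $1-\Pr[G]$ proves the lemma. ∎

**Theorem 4.2 (Hierarchical heavy hitters).** Algorithm 3 is $(6\varepsilon,6\delta)$-DP. On $n$ records, its output always has margin $O(m+\varepsilon^{-1}\log(n+1))$. If $n\le1/\delta$, the margin is $O(m)$.

*Proof.* Privacy follows from Theorem 3.5 and Lemmas 4.1 and 2.4(a).

A selected node has $c_H>\theta-2R>\tau$. An unselected marker has $c_H\le\theta+2R=\tau+9R$. For any other node $v$, Theorem 3.5(a) gives either $c_H(v)<12m$ or

$$c_H(v)=c(v)-c(\mu(v))+\mathbf 1[\mu(v)\notin H]\,c_H(\mu(v))<2m+\tau+9R.$$

So the margin is $12m+9R$, or $12m$ if $N=0$.

Put $x=\varepsilon/\delta$. We have $N\le2n/m$ by Theorem 3.5(b), and Lemma 2.7(a) gives

$$R\le2+\varepsilon^{-1}\ln(1+Nx)\le2+m+\varepsilon^{-1}\ln N.$$

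This proves the first bound. Lemma 2.7(a) and $\ln(1+x)\ge x/(1+x)$ also give $m\ge1/(\varepsilon+\delta)$. So if $n\le1/\delta$, then $N\le2(1+x)$. In that case $1+Nx\le(1+x)^3$, and $R\le2+3m$. ∎

The algorithm is not given $n$, and its privacy holds for datasets of every size.

## 5 Extensions: Counting with Relative Error

Ghazi et al. [GKKMW23] measure an estimate $\hat c$ by its *$\alpha$-mRMSE*,

$$\sup_{c,\,v}\ \Big(\mathbb E\big[(|\hat c(v)-c(v)|-\alpha c(v))_+^2\big]\Big)^{1/2}.$$

They achieve $O(\alpha^{-3}\varepsilon^{-1}\log(h/\delta))$. The skeleton reduces this problem to sums over short windows of a vector. For these we use dyadic sums [DNPR10, CSS11] with noise that grows with the level, as in [BFMNT13].

**Theorem 5.1 (Counts).**

(a) There is a $(6\varepsilon,6\delta)$-DP mechanism that always satisfies, for all $v$,

$$|\hat c(v)-c(v)|=O\big(m+r\log^3(2+c(v)/m)\big).$$

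(b) For $0<\alpha\le1/2$ and $\delta\le\varepsilon^2$, there is a $(5\varepsilon,5\delta)$-DP mechanism with $\alpha$-mRMSE

$$O\big(m+\varepsilon^{-1}\sqrt{\log(1/\delta)}\,\log(1/\alpha)\big).$$

*Proof.* Compute $M$ and list it in depth-first order. The markers in $T_v$ form a window of length $\ell\le2c(v)/m$. If $\ell=0$, set $\hat c(v)=0$. Otherwise the window is a disjoint union of dyadic intervals, with at most two of length $2^j$ for each $j\le\log_2\ell$.

We release a noisy sum of $a$ over every dyadic interval, and let $\hat c(v)$ add up the pieces of its window. By (2), the error is less than $12m$ plus the noise. A record changes at most one sum on each level $j$, by one.

(a) On level $j$, add independent copies of $(j+1)^2Z$, where $Z\sim\mathrm{TLap}(\varepsilon,\delta)$. By Lemma 2.5 and $\sum_j(j+1)^{-2}<2$, this costs $(2\varepsilon,2\delta)$. The noise in $\hat c(v)$ is at most $2r(1+\log_2\ell)^3$.

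(b) Let $\sigma=\varepsilon^{-1}\sqrt{2\ln(2/\delta)}$ and $J=\lceil\log_2(1/\alpha)\rceil$. On level $j$, add Gaussian noise of variance $\sigma_j^2=2J\sigma^2$ if $j<J$, and $\sigma_j^2=2^{j-J+2}\sigma^2$ otherwise. Then $\sum_j\sigma_j^{-2}\le\sigma^{-2}$. After rescaling the levels, this is the Gaussian mechanism with $\ell_2$ sensitivity at most $1$ and standard deviation $\sigma$, which is $(\varepsilon,\delta)$-DP [DR14, Theorem A.1].

Let $G_1$ and $G_2$ be the noise in $\hat c(v)$ from the levels $j<J$ and $j\ge J$. Then

$$\operatorname{Var}G_1\le4J^2\sigma^2,\qquad\operatorname{Var}G_2\le16\sigma^2\ell\,2^{-J}\le32\sigma^2\alpha c(v)/m.$$

We have $(|G_2|-\alpha c(v))_+\le G_2^2/(4\alpha c(v))$ and $\mathbb E G_2^4=3(\operatorname{Var}G_2)^2$. By the triangle inequality in $L_2$, the $\alpha$-mRMSE is at most $12m+2J\sigma+14\sigma^2/m$. Finally, $\sigma=O(m)$ by Lemma 2.7(a) and $\delta\le\varepsilon^2$. ∎

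## 6 Lower Bounds

All our lower bounds use the path $v_1,\dots,v_h$ with root $v_1$. If records must sit at leaves, attach a leaf to each $v_i$. This gives a binary tree of height $h+1$.

An $(\varepsilon,\delta)$-DP mechanism is $(2\varepsilon,4\delta)$-DP under replacement of a record. We rely on three published results, of which the first two refer to replacement.

**Lemma 6.1.** There is a constant $c_1>0$ such that the following hold.

(a) [BNSV15] Suppose a $(0.1,c_1/k^2)$-DP algorithm finds an interior point of any $k$ points of $\{0,\dots,h\}$ with probability at least $3/4$. Then $k=\Omega(\log^*h)$.

(b) [ALMM19] Suppose a $(0.1,c_1/(k^2\log k))$-DP algorithm PAC learns thresholds on $h$ points from $k$ examples, possibly improperly, with error and failure probability $1/16$. Then $k=\Omega(\log^*h)$.

(c) [MNT20] Let $U$ be the $L\times L$ triangular all-ones matrix. If $U=PQ$, then the largest Euclidean row norm of $P$ times the largest Euclidean column norm of $Q$ is $\Omega(\log L)$.

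Below, $c_0>0$ is a sufficiently small absolute constant.

**Theorem 6.2.** Suppose an $(\varepsilon,\delta)$-DP mechanism for heavy nodes or hierarchical heavy hitters has margin $\Delta$, with probability at least $1-\beta$, on every dataset of at most $\tau+\Delta$ records on the path.

(a) If $\beta=0$, then $\Delta\ge m/16$.

(b) If $\beta\le1/4$, $\varepsilon\le1/20$ and $\delta\le c_0/(\log^*h)^3$, then $\Delta=\Omega(\log^*h)$.

*Proof.* Given $\Delta$ points of $\{0,\dots,h\}$, place a record at $v_z$ for each point $z\ge1$. Place $\tau$ further records at $v_h$. Run the mechanism and return the depth $y$ of the deepest released node, or $0$ if there is none.

Suppose the margin holds. No proper descendant of $v_y$ or $v_{y+1}$ is released, so at these nodes residual counts equal counts. If $y\ge1$, then $c(v_y)>\tau$, so some point is at least $y$. If $y<h$, then $c(v_{y+1})<\tau+\Delta$, so some point is at most $y$. The same conclusions are trivial for $y=0$ and $y=h$, respectively.

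So $y$ is an interior point, and the procedure is $(2\varepsilon,4\delta)$-DP. For (a), Lemma 2.7(b) gives

$$m\le\mathrm{IP}(h,\varepsilon/2,\delta)\le16\,\mathrm{IP}(h,2\varepsilon,4\delta)\le16\Delta.$$

For (b), either $\Delta\ge\log^*h$ or Lemma 6.1(a) applies. ∎

Theorems 3.4 and 6.2(a) show that the optimal margin for heavy nodes, over all trees of height $h$ and with probability one, is $\Theta(m)$.

**Theorem 6.3.** Let $0<\alpha\le1/2$, $\varepsilon\le1/20$ and $\delta\le c_0/(\log^*h)^3$. If an $(\varepsilon,\delta)$-DP mechanism on the path has $\alpha$-mRMSE at most $\rho$, where $\rho\ge1$, then

$$\rho=\Omega\big(\log^*h+\log\min(h,1/\alpha)\big).$$

*Proof.* *The first term.* We learn the thresholds $i\mapsto\mathbf 1[i\le t]$ from $k=\lceil512(128\rho+1)\rceil$ examples. Place a record at $v_i$ for each positive example $i$. Predict that $i$ is positive if $\hat c(v_i)>32\rho$.

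A negative point has $c(v_i)=0$. If $c(v_i)=0$ and we predict positive, or if $c(v_i)\ge128\rho$ and we predict negative, then $|\hat c(v_i)-c(v_i)|-\alpha c(v_i)\ge32\rho$. This has probability at most $1/1024$.

It remains to consider positive points with $c(v_i)<128\rho$. Among any $k+1$ examples, at most $128\rho+1$ positive ones have fewer than $128\rho$ other positive examples at or below them on the path. By exchangeability, a fresh example is of this kind with probability at most $1/512$.

The expected error is therefore below $1/256$. By Markov's inequality, the error exceeds $1/16$ with probability at most $1/16$. Either $k\ge\log^*h$ or Lemma 6.1(b) applies, so $\rho=\Omega(\log^*h)$.

*The second term.* We follow the factorization argument of [ENU20], using small counts. Let $L=\min(h,\lfloor1/(4\alpha)\rfloor)$, and assume $L\ge2$, since otherwise there is nothing to prove. Place $x_i$ records at $v_i$, where $x$ is uniform in $\{1,2,3,4\}^L$.

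The counts of $v_1,\dots,v_L$ are $Ux$, and each is at most $1/\alpha$. So every coordinate of the error $\xi=\hat c(x)-Ux$ has second moment at most $(\rho+1)^2$.

Let $e_i$ be a standard basis vector and put $\xi'=\hat c(x+e_i)-U(x+e_i)$. In total variation, $\xi'$ is within $1/4$ of $\xi$, because $x+e_i$ is within $1/4$ of $x$. By privacy, $\xi'+Ue_i$ is within $\varepsilon+\delta$ of $\xi$. Hence $\xi+Ue_i$ is within $1/2$ of $\xi$.

It follows that $\mathbb E\langle z,\xi\rangle^2\ge\langle z,Ue_i\rangle^2/16$ for every $z$. Otherwise, the event $|\langle z,\cdot\rangle|<|\langle z,Ue_i\rangle|/2$ would have probability above $3/4$ for $\xi$ and below $1/4$ for $\xi+Ue_i$.

With $\Sigma=\mathbb E\xi\xi^\top$, this inequality says that $Ue_i=\Sigma^{1/2}q_i$ for some $q_i$ of norm at most $4$. The rows of $\Sigma^{1/2}$ have norm at most $\rho+1$. Lemma 6.1(c) now gives $4(\rho+1)=\Omega(\log L)$. ∎

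## 7 Conclusion and Open Problems

Classifying all heavy nodes of a tree costs the same, up to a constant factor, as finding one interior point among its depths. This settles the dependence on the height at $\log^*h$. The same dependence is optimal for counting with relative error, and for hierarchical heavy hitters in the usual regime $\delta\le1/n$.

Two gaps remain. When $n$ is far larger than $1/\delta$, our heavy hitter bound contains the term $\varepsilon^{-1}\log n$ and is incomparable with [BCKSZ24]. We do not know whether margin $O(m)$ is possible for all $n$. For counts, the term $\log(1/\alpha)$ is shown to be optimal only for $\alpha\ge h^{-O(1)}$, and only up to factors that depend on the privacy parameters. We have not optimized constants or evaluated the mechanisms experimentally.

## References

- [ALMM19] N. Alon, R. Livni, M. Malliaris, S. Moran. Private PAC learning implies finite Littlestone dimension. STOC 2019.
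- [BBG18] B. Balle, G. Barthe, M. Gaboardi. Privacy amplification by subsampling: Tight analyses via couplings and divergences. NeurIPS 2018.
- [BCKSZ24] A. Biswas, G. Cormode, Y. Kanza, D. Srivastava, Z. Zhou. Differentially private hierarchical heavy hitters. Proc. ACM Manag. Data, 2024. Corrected version, 2026.
- [BCXY26] E. Bao, G. Cormode, X. Xiao, T. Yu. BetweenCut: Private heavy-node classification with doubly logarithmic error in tree height. arXiv:2610.10075.
- [BFMNT13] J. Bolot, N. Fawaz, S. Muthukrishnan, A. Nikolov, N. Taft. Private decayed predicate sums on streams. ICDT 2013.
- [BNSV15] M. Bun, K. Nissim, U. Stemmer, S. Vadhan. Differentially private release and learning of threshold functions. FOCS 2015.
- [CKMS03] G. Cormode, F. Korn, S. Muthukrishnan, D. Srivastava. Finding hierarchical heavy hitters in data streams. VLDB 2003.
- [CL23] E. Cohen, X. Lyu. The target-charging technique for privacy analysis across interactive computations. NeurIPS 2023.
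- [CLNSS23] E. Cohen, X. Lyu, J. Nelson, T. Sarlós, U. Stemmer. Õptimal differentially private learning of thresholds and quasi-concave optimization. STOC 2023.
- [CSS11] T.-H. H. Chan, E. Shi, D. Song. Private and continual release of statistics. ACM TISSEC, 2011.
- [DNPR10] C. Dwork, M. Naor, T. Pitassi, G. Rothblum. Differential privacy under continual observation. STOC 2010.
- [DNRR15] C. Dwork, M. Naor, O. Reingold, G. Rothblum. Pure differential privacy for rectangle queries via private partitions. ASIACRYPT 2015.
- [DNRRV09] C. Dwork, M. Naor, O. Reingold, G. Rothblum, S. Vadhan. On the complexity of differentially private data release. STOC 2009.
- [DR14] C. Dwork, A. Roth. The algorithmic foundations of differential privacy. Found. Trends Theor. Comput. Sci., 2014.
- [ENU20] A. Edmonds, A. Nikolov, J. Ullman. The power of factorization mechanisms in local and central differential privacy. STOC 2020.
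- [GDGK20] Q. Geng, W. Ding, R. Guo, S. Kumar. Tight analysis of privacy and utility tradeoff in approximate differential privacy. AISTATS 2020.
- [GKKMW23] B. Ghazi, P. Kamath, R. Kumar, P. Manurangsi, K. Wu. On differentially private counting on trees. ICALP 2023.
- [KKMN09] A. Korolova, K. Kenthapadi, N. Mishra, A. Ntoulas. Releasing search queries and clicks privately. WWW 2009.
- [KLMNS20] H. Kaplan, K. Ligett, Y. Mansour, M. Naor, U. Stemmer. Privately learning thresholds: Closing the exponential gap. COLT 2020.
- [Leb25] C. J. Lebeda. Better Gaussian mechanism using correlated noise. SOSA 2025.
- [LECB26] C. J. Lebeda, D. Erb, T. Cebere, A. Bellet. Lumberjack: Better differentially private random forests through heavy hitter detection in trees. arXiv:2605.22756.
- [LR25] C. J. Lebeda, L. Retschmeier. The correlated Gaussian sparse histogram mechanism. FORC 2025. arXiv:2412.10357.
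- [MNT20] J. Matoušek, A. Nikolov, K. Talwar. Factorization norms and hereditary discrepancy. IMRN, 2020.
- [SS21] M. Sadigurschi, U. Stemmer. On the sample complexity of privately learning axis-aligned rectangles. NeurIPS 2021.
- [Yan25] C. Yan. An Õptimal differentially private learner for concept classes with VC dimension 1. arXiv:2505.06581.

## A Table of Symbols

| Symbol | Description |
|---|---|
| $h$, $n$ | Height of the tree, number of records |
| $T_v$ | Subtree of $v$ |
| $c(v)$, $c_H(v)$ | Count, residual count |
| $\tau$, $\Delta$ | Threshold, margin |
| $m$ | Interior point sample complexity $\mathrm{IP}(h,\varepsilon,\delta)$ |
| $r$, $R$ | Radii of the truncated Laplace noise |
| $M$, $a(u)$ | Markers, number of records owned by $u$ |
| $Z^{\mathrm{corr}}_v$ | Noise sample shared along a chain |
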